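\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\stHom}{\operatorname{\underline{Hom}}\nolimits}
\newcommand{\Tateext}{\operatorname{\widehat{Ext}}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\D}{\operatorname{D}\nolimits}
\newcommand{\T}{\mathcal{T}}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Negative Cohomology and its Annihilator in Calabi-Yau Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 16E40, 16W50}
\keywords{Graded rings, negative products, Calabi-Yau categories, Tate cohomology}

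\begin{abstract}
We give a direct proof of the theorem of Bergh, Jorgensen and Oppermann on negative products in the cohomology ring of an object of an $n$-Calabi-Yau category. If the non-negative part of the ring has a regular sequence of length two, then a counterexample of maximal degree shows that the negative part is an ideal. Its annihilator is then seen to be the part of degree at most $n$, and the theorem follows. The argument also allows the regular sequence to be non-central.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a non-zero object $X$ of an $n$-Calabi-Yau triangulated category $\T$, and consider its cohomology ring
\[
A=\bigoplus_{i\in\mathbb Z}\Hom_{\T}(X,\Sigma^iX).
\]
Suppose that $A^{\ge0}$ has a regular sequence $(r,s)$ of central elements of positive degree. Bergh, Jorgensen and Oppermann \cite[Theorems 2.8 and 3.3]{BJO} proved that $n$ is then negative, and that $A^{\le n}$ and $A^{<0}$ are ideals whose product in either order is zero. For $n=-1$ this says that $A$ is the trivial extension of $A^{\ge0}$ by $A^{<0}$. The purpose of this note is to simplify the proof.

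The prototype is the theorem of Benson and Carlson \cite[Theorem 3.1]{BC} on the Tate cohomology of finite groups. Linckelmann \cite[Section 8]{Lin} adapted their argument to symmetric algebras, independently of \cite{BJO}. Avramov and Veliche \cite[Theorem 9.2]{AV} and Ferraro \cite[Theorem 5.2]{Fer} treated the residue field of a Gorenstein local ring, under a homological depth condition. These results concern particular cohomology rings, whereas \cite{BJO} covers all $n$ and all graded rings with non-degenerate products.

The proof in \cite{BJO}, which is already short, works with two auxiliary ideals: the $r$-torsion ideal, and the ideal generated by $A^{\le n}$. It first establishes a theorem about them in the presence of one regular element, and then identifies them with $A^{<0}$ and $A^{\le n}$ by two separate arguments. We need neither these ideals nor the preliminary theorem. We show directly that $A^{<0}$ is an ideal, and compute its annihilator. That one computation gives the vanishing of the products, the fact that $A^{\le n}$ is an ideal, and the bound on $n$. Moreover, no two factors are ever interchanged, and as a result the centrality hypothesis can be removed.

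The underlying ideas are due to Benson and Carlson, and are also those of \cite{BJO}. One is that a non-zero multiple of $r$ in degrees $0,\dots,|r|-1$ is incompatible with a second regular element. The other is that duality completes a non-zero product to one of degree $n$; see also \cite[Proposition 5.1]{Car}. What we contribute is the shorter route from these ideas to the theorem, and the weaker hypothesis.

Section \ref{A} contains the proof, in the setting of graded rings. In Section \ref{B} we pass to Calabi-Yau categories and obtain all six parts of \cite[Theorem 3.3]{BJO}. An example there shows that for $n<-1$ the symbol $\ltimes$ in part (5) of that theorem must be read as a split extension, which need not be trivial. Section \ref{C} records the consequences for Tate cohomology.

\section{The negative part of a $\mathbb Z$-graded ring}\label{A}

In this section $A=\bigoplus_{i\in\mathbb Z}A^i$ is a non-zero graded ring with unit, and $|a|$ is the degree of a homogeneous element $a$. We abbreviate
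\[
B=A^{\ge0}\qquad\text{and}\qquad N=A^{<0}.
\]
The following two notions are those used in \cite{BJO}.

\begin{definition}
We say that $A$ has \emph{non-degenerate products in degree $n$} if $aA^{n-|a|}$ and $A^{n-|a|}a$ are non-zero for every non-zero homogeneous $a\in A$.
\end{definition}

As is familiar for group graded rings (cf.\ \cite{CR}), this can be reworded as follows:
\begin{equation}\tag{$*$}\label{star}
\text{a graded one-sided ideal which is zero in degree $n$ is zero.}
\end{equation}

\begin{definition}
A \emph{central regular sequence} $(r,s)$ on $B$ consists of homogeneous central elements of $A$ of positive degree, such that multiplication by $r$ is injective on $B$ and multiplication by $s$ is injective on $B/rB$.
\end{definition}

\subsection*{The main theorem}

\begin{theorem}\label{main}
Let $A$ have non-degenerate products in degree $n$, and let $(r,s)$ be a central regular sequence on $B$. Then $N$ is an ideal, and $A^{\le n}$ is both its left and its right annihilator. Moreover, $A^{\le n}$ is an ideal and $n<0$.
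\end{theorem}

\begin{proof}
Suppose that $N$ is not a right ideal. Choose homogeneous $y\in N$ and $b\in A$ with $0\ne yb\in B$ and with $|y|$ as large as possible. Then $(ry)b=r(yb)$ is again a non-zero element of $B$, so maximality forces $0\neq ry\in B$. Since $|ry|<|r|$, we have $ry\notin rB$. But $(ry)s^j=r(ys^j)\in rB$ for large $j$, contradicting the injectivity of $s$ on $B/rB$. Thus $N$ is a right ideal.

Let $x\ne0$ be homogeneous. If $|x|\le n$, then the graded right ideal $xN$ lives in degrees below $n$, so $xN=0$ by \eqref{star}. If $|x|>n$, then $xN\supseteq xA^{n-|x|}\ne0$. Hence the left annihilator of $N$ is $A^{\le n}$, which is therefore a left ideal.

Passing to the opposite ring gives the same statements with left and right exchanged. Finally, the ideal $A^{\le n}$ misses the non-zero element $r^j$ for large $j$. So it does not contain $1$, that is, $n<0$.
\end{proof}

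This contains \cite[Theorem 2.8]{BJO}. The structure of $A$ can be read off from it.

\begin{corollary}\label{structure}
In the situation of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item The projection $A\to B$ is a ring homomorphism, so $A$ is a split extension of $B$ by $N$.
\item This extension is trivial, meaning that $N^2=0$, if and only if $A^i=0$ for $n<i<0$. In particular it is trivial when $n=-1$.
\item $N$ is the set $\Tor_rA$ of elements annihilated by a power of $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) says that $N$ is an ideal. For (2), we have $N^2=0$ precisely when $N$ is contained in its annihilator $A^{\le n}$. For (3), if $y\in N$ then $r^jy\in N\cap B=0$ for large $j$, while $r^j$ is injective on $B$.
\end{proof}

\subsection*{Non-central sequences}

Nothing later depends on this subsection. It shows that centrality served only to make the hypothesis visibly left-right symmetric.

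\begin{proposition}\label{noncentral}
The conclusions of Theorem \ref{main} hold if $r$ and $s$ are any homogeneous elements of positive degree such that left multiplication by $r$ is injective on $B$ and right multiplication by $s$ is injective on $B/rB$.
\end{proposition}

\begin{proof}
The proof above uses only these two conditions, provided that the pair $(s,r)$ satisfies them in the opposite ring. We check this by the usual argument for permuting a graded regular sequence.

If $bs=0$ for a non-zero homogeneous $b\in B$ of least degree, then $b=rc$ with $c\in B$ homogeneous, and $cs=0$, contradicting minimality. So right multiplication by $s$ is injective on $B$. If $rb=cs$ with $b,c\in B$, then $c=rc'$ with $c'\in B$, and cancelling $r$ gives $b=c's$. So left multiplication by $r$ is injective on $B/Bs$.
\end{proof}

In particular, it suffices that $r$ and $s$ be central in $B$ rather than in $A$. The hypothesis also holds for the free algebra $B=k\langle r,s\rangle$ over a field $k$, which has no non-zero central element of positive degree.

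\section{Calabi-Yau categories}\label{B}

Let $k$ be a field, and write $\D$ for the (graded) $k$-dual and $M[n]^i=M^{n+i}$ for the shift. Let $\T$ be a $\Hom$-finite $n$-Calabi-Yau triangulated $k$-category with suspension $\Sigma$. All we use of this assumption is the existence of natural isomorphisms
\[
\theta_Y\colon\Hom_{\T}(Y,\Sigma^nX)\longrightarrow\D\Hom_{\T}(X,Y).
\]
Fix $X\ne0$, and let $A$ be its cohomology ring. Thus $A^i=\Hom_{\T}(X,\Sigma^iX)$ and $ab=\Sigma^{|b|}(a)\circ b$. We keep the notation $B$ and $N$. The next lemma is the standard trace form of Serre duality.

\begin{lemma}\label{trace}
There is a linear form $t\colon A^n\to k$ such that $(a,b)\mapsto t(ab)$ is a perfect pairing $A^{n-j}\times A^j\to k$ for every $j$. In particular, $A$ has non-degenerate products in degree $n$.
\end{lemma}

\begin{proof}
Put $t=\theta_{\Sigma^nX}(1)$. Naturality along $g\colon Y\to\Sigma^nX$ gives $\theta_Y(g)(f)=t(g\circ f)$. Now take $Y=\Sigma^jX$, $g=\Sigma^ja$ and $f=b$.
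\end{proof}

Extend $t$ by zero to the other degrees. Then $a\mapsto t(-\cdot a)$ and $a\mapsto t(a\cdot-)$ are isomorphisms $A[n]\to\D A$, of left and of right $A$-modules respectively.

\begin{theorem}\label{cy}
If $(r,s)$ is a central regular sequence on $B$, then:
\begin{enumerate}
\item $n<0$, and $A^{\le n}\subseteq N$ are ideals with $A^{\le n}N=0=NA^{\le n}$;
\item $N=\Tor_rA$;
\item $A$ is a split extension of $B$ by $N$, and a trivial extension if $n=-1$;
\item $\D(A^{\le n})\cong B[n]$ as left and as right $A$-modules, where $B=A/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{trace}, Theorem \ref{main} and Corollary \ref{structure} apply, and give (1)--(3). For (4), compose either isomorphism $A[n]\to\D A$ with restriction to $A^{\le n}$. The kernel is $N[n]$, because $A^{n-j}\subseteq A^{\le n}$ for $j\ge0$, while $A^{n-j}\cap A^{\le n}=0$ for $j<0$.
\end{proof}

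Parts (1)--(3) of \cite[Theorem 3.3]{BJO} assume only one regular element. They played no role above. For completeness we include them, with essentially the original arguments.

\begin{proposition}\label{one}
Let $r$ be a homogeneous central element of $A$ of positive degree which acts injectively on $B$. Put $\Gamma=\Tor_rA$, and let $I$ be the ideal generated by $A^{\le n}$. Then:
\begin{enumerate}
\item $I\Gamma=0=\Gamma I$;
\item if $n\ge0$, then $r$ acts bijectively on $A$, so that $A$ is periodic;
\item $\D I\cong(A/\Gamma)[n]$ as left and as right $A$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The graded ideal $\Gamma$ lies in $N$. So for homogeneous $x\in A^{\le n}$, both $x\Gamma$ and $\Gamma x$ vanish by \eqref{star}. The left and right annihilators of an ideal are ideals, hence they contain $I$.

(2) Here $1\in I$, so $\Gamma=0$ and $r$ acts injectively. The map $r\colon A^i\to A^{i+|r|}$ is the transpose of $r\colon A^{n-i-|r|}\to A^{n-i}$, so it is also surjective.

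(3) The surjection $A[n]\to\D I$ given by $a\mapsto t(-\cdot a)$ kills $\Gamma$, by (1). If $a\notin\Gamma$ is homogeneous, then $0\ne r^ja\in B$ for large $j$, so $t(xr^ja)\ne0$ for some $x\in A^{\le n}$. As $xr^j\in I$, the element $a$ is not in the kernel. The other side is symmetric.
\end{proof}

The following example shows that the extension in Theorem \ref{cy}(3) need not be trivial when $n<-1$.

\begin{example}
Let $P=k[r,s]$ with $|r|=|s|=2$, and let $C$ be the trivial extension of $P$ by $(\D P)[4]$. Write $\varepsilon\in C^{-4}$ for the functional dual to $1\in P$. It is annihilated by the ideal $\mathfrak n=\bigoplus_{i\ne0}C^i$. Hence we obtain a commutative graded ring
\[
A=C\oplus ke,\qquad |e|=-2,\quad \mathfrak ne=0,\quad e^2=\varepsilon.
\]
Its non-negative part is $P$, on which $(r,s)$ is a central regular sequence, and yet $N^2\ne0$. The form $t(\varepsilon)=1$ pairs $P$ perfectly with $(\D P)[4]$ and $ke$ with itself, so $\D A\cong A[-4]$ as bimodules.

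View $A$ as a differential graded algebra with zero differential. Since $A$ is concentrated in even degrees, no signs intervene. Its perfect derived category $\T$ is $\Hom$-finite, and the object $X=A$ has cohomology ring $A$. For perfect $U$ and $V$ there is the standard natural isomorphism $\D\Hom(U,V)\cong\Hom(V,U\otimes^{\mathbf L}_A\D A)$; see \cite[Section 10]{Kel}. Thus $\T$ is $(-4)$-Calabi-Yau.
\end{example}

\section{Tate cohomology}\label{C}

We close with the two main applications given in \cite{BJO}. Each needs only a known duality theorem in addition to the above.

\subsection*{Symmetric algebras}

Over a finite dimensional symmetric $k$-algebra $\La$, Tate duality is a natural isomorphism $\stHom_\La(V,\Omega U)\cong\D\stHom_\La(U,V)$ for finitely generated modules $U$ and $V$; see \cite[Section 2]{Lin}. This is the hypothesis of Section \ref{B} for the stable module category, with $n=-1$. Theorem \ref{cy} therefore gives the following.

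\begin{corollary}
Let $M$ be a finitely generated non-projective $\La$-module, and put $A=\Tateext^*_\La(M,M)$. If $A^{\ge0}$ has a central regular sequence $(r,s)$, then $A$ is the trivial extension of $A^{\ge0}$ by $A^{<0}$, and $\D(A^{<0})\cong A^{\ge0}[-1]$ on either side.\qed
\end{corollary}

The trivial module of a finite group yields Tate group cohomology, and $\La$ as a module over its enveloping algebra yields Tate-Hochschild cohomology.

\subsection*{Gorenstein local rings}

Let $R$ be a commutative Gorenstein local ring of dimension $d$, and let $E$ be the injective hull of its residue field. Let $M$ be a non-free maximal Cohen-Macaulay module which is locally free away from the maximal ideal, and put $A=\Tateext_R^*(M,M)$. By Buchweitz \cite[7.7.5]{Buc}, there are non-degenerate pairings $A^i\times A^{d-1-i}\to E$ satisfying $\langle ab,c\rangle=\langle a,bc\rangle$. Since $\langle a,b\rangle=\langle ab,1\rangle$, the ring $A$ has non-degenerate products in degree $d-1$. Theorem \ref{main} and Corollary \ref{structure} now give our last statement.

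\begin{corollary}
If $A^{\ge0}$ has a central regular sequence $(r,s)$, then $d=0$, and $A$ is the trivial extension of $A^{\ge0}$ by $A^{<0}$.\qed
\end{corollary}

\end{document}
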